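\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dd}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Removability for a critical elliptic system]{A short proof of the removability criterion for a critical elliptic system in a punctured ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of a weakly coupled critical elliptic system near an isolated singularity. We give short, self-contained proofs of the upper bound, the asymptotic symmetry and the removability criterion of Chen, Yang and Yu. A single argument shows that the singularity is removable exactly when the Pohozaev invariant vanishes, for all $N\ge3$ and all positive coefficients. This includes the case $N=3$ and the weak coupling case for $N=4$, which their theorem does not cover. Their lower bounds for the two components follow from the same estimates.
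\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior at the origin of solutions to
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=\mu_1u^{2^*-1}+\beta u^{\frac{2^*}2-1}v^{\frac{2^*}2}&\text{in }B_2\setminus\{0\},\\
-\Delta v=\mu_2v^{2^*-1}+\beta v^{\frac{2^*}2-1}u^{\frac{2^*}2}&\text{in }B_2\setminus\{0\},\\
u,v>0,\quad u,v\in C^2(B_2\setminus\{0\}).
\end{cases}
\end{equation}
Here $N\ge3$, $2^*=\frac{2N}{N-2}$, $\mu_1,\mu_2,\beta>0$, and $B_r\subset\R^N$ is the ball of radius $r$ about $0$. We write $\Sp$ for the unit sphere and $\bar u(r)$ for the mean of $u$ over $\partial B_r$. The singularity is called \emph{removable} if $u,v$ extend to functions in $C^2(B_2)$. A solution is \emph{semi-singular} if exactly one component is bounded near $0$.

The model for this problem is the scalar theorem of Caffarelli, Gidas and Spruck, which we recall in part and will not use.

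\begin{Theorem}[\cite{CGS}]\label{thmA}
Let $u\in C^2(B_2\setminus\{0\})$ be a positive solution of $-\Delta u=u^{2^*-1}$. Then $u(x)=(1+O(|x|))\bar u(|x|)$ as $x\to0$. Either the Pohozaev invariant of $u$ is zero and the singularity is removable, or the invariant is negative and $|x|^{\frac{N-2}2}u(x)$ stays between two positive constants near $0$.
\end{Theorem}

Other proofs and extensions appear in \cite{CJSX,CL,KMPS,Li1996,Li2006}, and the system $-\Delta\mathbf u=|\mathbf u|^{2^*-2}\mathbf u$ is treated in \cite{COS,GKS}. For \eqref{sys}, the Pohozaev identity says that
\begin{align}\label{D}
D(u,v):=\int_{\partial B_r}\Big[&\frac{N-2}2(uu_r+vv_r)-\frac r2(|\nabla u|^2+|\nabla v|^2)+r(u_r^2+v_r^2)\\
&+\frac r{2^*}\big(\mu_1u^{2^*}+2\beta u^{\frac{2^*}2}v^{\frac{2^*}2}+\mu_2v^{2^*}\big)\Big]d\sigma\nonumber
\end{align}
does not depend on $r\in(0,2)$. When the system holds in all of $\R^N\setminus\{0\}$, Chen and Lin \cite{ChenLin} showed that $D(u,v)\le0$, with equality only for removable singularities. Singular solutions are much more varied than in the scalar case: for $N=4$, Chen, Wei and Yang \cite{CWY} found some with quasiperiodic profiles.

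The local problem \eqref{sys} was first studied by Chen, Yang and Yu \cite{CYY}. Our aim is to prove their general results by a much shorter route. The first is \cite[Theorem 1.1]{CYY}.

\begin{theorem}\label{th1}
Let $N\ge3$ and let $(u,v)$ solve \eqref{sys}. Then:
\begin{itemize}
\item[(1)] $u(x),v(x)\le C|x|^{-\frac{N-2}2}$ near $0$.
\item[(2)] $u(x)=(1+O(|x|))\bar u(|x|)$ and $v(x)=(1+O(|x|))\bar v(|x|)$ as $x\to0$.
\item[(3)] $D(u,v)\le0$. The inequality is strict if and only if $u(x)+v(x)\ge c|x|^{-\frac{N-2}2}$ near $0$ for some $c>0$.
\end{itemize}
\end{theorem}

The second, \cite[Theorem 1.4]{CYY}, bounds each component from below.

\begin{theorem}\label{th2}
Let $N\ge4$ and let $(u,v)$ solve \eqref{sys} with $D(u,v)<0$.
\begin{itemize}
\item[(1)] If $N\ge5$, then $u(x),v(x)\ge c|x|^{-\frac{N-2}2}$ near $0$ for some $c>0$.
\item[(2)] If $N=4$, then $u(x),v(x)\ge c|x|^{-\alpha}$ near $0$ for some $c>0$ and $\alpha\in(0,1]$. The value $\alpha=1$ is allowed when $\beta>\max\{\mu_1,\mu_2\}$ or $\beta=\mu_1=\mu_2$.
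\end{itemize}
\end{theorem}

Our main result is the removability criterion.

\begin{theorem}\label{th3}
Let $N\ge3$, $\mu_1,\mu_2,\beta>0$, and let $(u,v)$ solve \eqref{sys}. The singularity at $0$ is removable if and only if $D(u,v)=0$.
\end{theorem}

In \cite[Theorem 1.6]{CYY} this is proved for $N\ge5$, and for $N=4$ when $\beta>\min\{\mu_1,\mu_2\}$ or $\beta=\mu_1=\mu_2$, by separate arguments. The case $N=3$ is posed there as an open problem. To our knowledge, that case and the remaining cases with $N=4$ are new. The three theorems together give \cite[Theorem 1.2]{CYY}.

\begin{corollary}
If $N\ge4$, no solution of \eqref{sys} is semi-singular.
\end{corollary}

The paper \cite{CYY} also constructs examples showing that the corollary fails for $N=3$ and that $\alpha=1$ can fail for $N=4$. Those constructions are independent of the results above, and we do not revisit them.

Let us describe the proofs and their sources. Parts (1) and (2) of Theorem \ref{th1} both come from one lemma on moving spheres. It replaces the measure-theoretic moving planes and the integral estimates of \cite{CYY}, and it needs no Liouville theorem. The method is that of Li--Zhu \cite{LZhu} and Li--Zhang \cite{LZhang}. Gradient bounds were drawn from it in \cite{LiLi,LN}, and asymptotic symmetry in \cite{Li2006,CJSX,GKS}. Du and Yang \cite{DY} recently applied it to scalar equations for which no classification of entire solutions is available.

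For the sign of $D(u,v)$, \cite{CYY} quotes the main theorem of \cite{ChenLin}. We give a direct proof by minimizing over a compact set of limit profiles. The auxiliary functions, and the idea of comparing their infima, are taken from \cite[Sections 3--4]{ChenLin}.

The main new step is in the proof of Theorem \ref{th3}. Put $\dd=\frac{N-2}2$, let $w_1,w_2$ be $r^\dd\bar u,r^\dd\bar v$ as functions of $t=-\ln r$, and let $W=w_1+w_2$. Replacing $u,v$ by their means in \eqref{D} costs an error that is recorded in \cite{CYY} as $O(e^{-t}W^2)$. We observe that it is $O(e^{-2t}W^2+e^{-t}W^{2^*})$, and hence $O(W^{2^*})$ because $u$ and $v$ are bounded below. So $D(u,v)=0$ gives
\[
(\dd w_i-w_i')(\dd w_i+w_i')\le CW^{2^*},\qquad i=1,2.
\]
At a critical point of $W$ where $W$ is very small, the coupling term makes one of these products much larger than $W^{2^*}$. Such points therefore do not exist, and $W$ decreases to $0$. Rescaling at small minima of $W$ is a familiar device \cite{CL,KMPS,CYY}, and the final decay estimate is essentially that of \cite{ChenLin,CYY}.

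Section 2 contains the upper bound and the asymptotic symmetry. Theorems \ref{th1} and \ref{th2} are proved in Section 3. Theorem \ref{th3} is proved in Section 4, without using Theorem \ref{th2}. Besides the Pohozaev identity, we assume only standard linear elliptic theory \cite{GT}. The letters $c,C$ stand for positive constants that may depend on the solution and may change from line to line.

\section{Asymptotic symmetry}

Write $(u_1,u_2)=(u,v)$, $U=u_1+u_2$ and
\[
p=\frac{2^*}2>1,\qquad \dd=\frac{N-2}2,\qquad\text{so that}\quad 2p-2=\frac2\dd .
\]
We always take $\{i,j\}=\{1,2\}$. The system reads $-\Delta u_i=f_i(u_1,u_2)$, where $f_i(a)=a_i^{p-1}(\mu_ia_i^p+\beta a_j^p)$. On $[0,\infty)^2$, each $f_i$ is nondecreasing in both variables and
\begin{equation}\label{f}
c\,a_i^{p-1}(a_1+a_2)^p\le f_i(a)\le C(a_1+a_2)^{2p-1}.
\end{equation}

The minimum principle holds for a function that is superharmonic away from $0$ and bounded below: add $\e|y|^{2-N}$ and let $\e\to0$. In particular,
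\begin{equation}\label{m}
u_1,u_2\ge m:=\min_{\partial B_1}\min\{u_1,u_2\}>0\qquad\text{in }B_1\setminus\{0\}.
\end{equation}

\begin{lemma}\label{spheres}
Let $0<\Lambda<|x|\le\frac14$, and suppose that $(2\Lambda)^{N-2}U\le\frac m2$ in $B_{\Lambda/2}(x)$. Then
\begin{equation}\label{mono}
\dd u_i(y)+(y-x)\cdot\nabla u_i(y)\ge0\qquad\text{for }|y-x|\le\Lambda,\quad i=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Write $y=x+r\theta$ with $\theta\in\Sp$, and put $\phi_i(r,\theta)=r^\dd u_i(y)$. It suffices to show $\partial_r\phi_i>0$ for $0<r\le\Lambda$. For $0<\la\le\Lambda$, the Kelvin transforms
\[
u_i^\la(y)=\Big(\frac\la r\Big)^{N-2}u_i\Big(x+\frac{\la^2}r\theta\Big)
\]
solve the system in $\Omega_\la:=B_1\setminus\overline{B_\la(x)}$, including at $0$, and
\begin{equation}\label{diff}
r^\dd(u_i-u_i^\la)(y)=\phi_i(r,\theta)-\phi_i(\la^2/r,\theta).
\end{equation}
On $\partial B_1$ we have $r>\frac12$ and $\la^2/r<\Lambda/2$, so the hypothesis gives $u_i^\la\le\frac m2$ there. Let $I$ be the set of $\la\in(0,\Lambda]$ such that $u_i\ge u_i^\la$ in $\Omega_\la\setminus\{0\}$ for both $i$. It is closed in $(0,\Lambda]$.

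The set $I$ is not empty. Indeed, choose $\rho\in(0,\Lambda)$ with $\partial_r\phi_i>0$ for $0<r\le\rho$. If $\la<r\le\rho$, then $u_i\ge u_i^\la$ by \eqref{diff}. If $r\ge\rho$ and $\la$ is small, then $u_i^\la\le(\la/\rho)^{N-2}\sup_{B_\rho(x)}U\le m\le u_i$.

Now let $\la\in I$. Since $f_i$ is monotone, $u_i-u_i^\la$ is superharmonic in $\Omega_\la\setminus\{0\}$. It is nonnegative, and at least $\frac m2$ on $\partial B_1$. By the minimum principle,
\begin{equation}\label{barrier}
u_i-u_i^\la\ge\frac m2\Big(1-\Big(\frac\la r\Big)^{N-2}\Big)\qquad\text{in }\Omega_\la\setminus\{0\}.
\end{equation}
Both sides vanish at $r=\la$, so \eqref{diff} yields $\partial_r\phi_i(\la,\cdot)>0$. Choose $\tau>1$ with $\partial_r\phi_i>0$ for $\tau^{-2}\la\le r\le\tau\la$. For $\la'$ close to $\la$, the inequality $u_i\ge u_i^{\la'}$ holds when $\la'<r\le\tau\la$ by \eqref{diff}. It holds when $r\ge\tau\la$ by \eqref{barrier}, because $u_i^{\la'}\to u_i^\la$ uniformly there as $\la'\to\la$. Thus $I$ is also open in $(0,\Lambda]$. Hence $I=(0,\Lambda]$, and $\partial_r\phi_i(\la,\cdot)>0$ for every $\la\in(0,\Lambda]$.
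\end{proof}

\begin{lemma}\label{upper}
We have $U(z)\le C|z|^{-\dd}$ for $0<|z|\le\frac18$.
\end{lemma}

\begin{proof}
We use the standard point selection. Let $d(y)=\frac{|z|}2-|y-z|$, and let $y_0$ maximize $d^\dd U$ on $\overline{B_{|z|/2}(z)}$. Put $M=U(y_0)$ and $d_0=d(y_0)\in(0,1)$. Since $(|z|/2)^\dd U(z)\le d_0^\dd M$, it is enough to bound $d_0^\dd M$ independently of $z$.

In $B_{d_0/2}(y_0)$ we have $d\ge d_0/2$, and so $U\le2^\dd M$. Define
\[
\Lambda=\min\Big\{\frac{d_0}6,\ \kappa M^{-\frac1{N-2}}\Big\},\qquad\text{where }(2\kappa)^{N-2}2^\dd=\frac m2 .
\]
Then Lemma \ref{spheres} applies at every $x\in B_{2\Lambda}(y_0)$. For $y\in B_\Lambda(y_0)$ and $e\in\Sp$, take $x=y+\Lambda e$ in \eqref{mono} and sum over $i$. This gives $|\nabla\ln U|\le\dd/\Lambda$ in $B_\Lambda(y_0)$. Hence in this ball $U\ge cM$, and $-\Delta U\ge cM^{2p-1}$ by \eqref{f}. Comparison with a multiple of $\Lambda^2-|y-y_0|^2$ gives $M\ge cM^{2p-1}\Lambda^2$, that is,
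\[
\Lambda^\dd M\le C.
\]
If $\Lambda=d_0/6$, this is the required bound. Otherwise it says $\kappa^\dd M^{1/2}\le C$, and again $d_0^\dd M\le C$.
\end{proof}

\begin{lemma}\label{symm}
There is $\e>0$ such that, for $0<|y|\le\e$ and every unit vector $e\perp y$,
\[
|e\cdot\nabla u_i(y)|\le\frac\dd\e u_i(y),\qquad -2\dd u_i(y)\le y\cdot\nabla u_i(y)\le\dd u_i(y).
\]
Consequently $u_i(y)=(1+O(|y|))\bar u_i(|y|)$ as $y\to0$.
\end{lemma}

\begin{proof}
If $0<\Lambda<|x|$ and $|x|$ is small, Lemma \ref{upper} gives $(2\Lambda)^{N-2}U\le C|x|^\dd\le\frac m2$ in $B_{\Lambda/2}(x)$. So there is $\e>0$ such that the inequality in \eqref{mono} holds whenever $|y-x|<|x|\le2\e$. The choice $x=y\pm\e e$ gives the first estimate. The choices $x=sy$ with $s\downarrow\frac12$ and $x=2y$ give the second. By the first estimate, the oscillation of $\ln u_i$ on $\partial B_r$ is $O(r)$.
\end{proof}

\section{Sharp estimates for singular solutions}

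We pass to the cylindrical variables
\[
\omega_i(t,\theta)=e^{-\dd t}u_i(e^{-t}\theta),\qquad w_i(t)=\langle\omega_i(t,\cdot)\rangle,\qquad W=w_1+w_2,
\]
where $\langle\cdot\rangle$ is the mean over $\Sp$. We write $\omega=(\omega_1,\omega_2)$ and $w=(w_1,w_2)$. From now on, all estimates are meant for large $t$. The system becomes
\begin{equation}\label{cyl}
(\partial_t^2+\Delta_\theta-\dd^2)\omega_i=-f_i(\omega).
\end{equation}
By \eqref{m} and Lemmas \ref{upper} and \ref{symm},
\begin{equation}\label{basic}
me^{-\dd t}\le W\le C,\qquad\omega_i=(1+O(e^{-t}))w_i,\qquad-2\dd w_i\le w_i'\le\dd w_i .
\end{equation}
Since $f_i$ is a sum of two positive monomials and $\langle\omega_k-w_k\rangle=0$ for $k=1,2$, Taylor's formula shows that the mean of \eqref{cyl} is
\begin{equation}\label{ode}
w_i''-\dd^2w_i=-g_i,\qquad g_i:=\langle f_i(\omega)\rangle=(1+O(e^{-2t}))f_i(w).
\end{equation}

\begin{lemma}\label{green}
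We have $|w_i'|\le\dd w_i$ and
\begin{equation}\label{key}
c\,w_i(t)^{p-1}\int_0^\infty\big(e^{-\dd s}W(t+s)\big)^p\,ds\le\dd w_i(t)+w_i'(t)\le C\sup_{s\ge t}W(s)^{2p-1}.
\end{equation}
\end{lemma}

\begin{proof}
The function $A=\dd w_i+w_i'$ is bounded and satisfies $A'=\dd A-g_i$. Hence
\[
A(t)=\int_0^\infty e^{-\dd s}g_i(t+s)\,ds>0 .
\]
With \eqref{basic}, this gives $|w_i'|\le\dd w_i$. In particular $w_i(t+s)\ge e^{-\dd s}w_i(t)$ for $s\ge0$. Inserting \eqref{f} into the integral proves \eqref{key}.
\end{proof}

Next we express the Pohozaev invariant through the means. Set
\[
E=-\frac{2D(u,v)}{|\Sp|},\qquad F(a)=\frac1p\big(\mu_1a_1^{2p}+2\beta a_1^pa_2^p+\mu_2a_2^{2p}\big).
\]

\begin{lemma}\label{poho}
We have
\begin{equation}\label{P1}
\sum_{i=1}^2\big(\dd^2w_i^2-(w_i')^2\big)=E+(1+O(e^{-t}))F(w)+O(e^{-2t}W^2)=E+O(W^{2p}).
\end{equation}
\end{lemma}

\begin{proof}
In cylindrical variables, \eqref{D} reads
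\begin{equation}\label{P0}
\sum_{i=1}^2\big\langle\dd^2\omega_i^2-(\partial_t\omega_i)^2+|\nabla_\theta\omega_i|^2\big\rangle=E+\langle F(\omega)\rangle .
\end{equation}
Let $z_i=\omega_i-w_i$. By \eqref{cyl}--\eqref{ode}, both $z_i$ and
\[
(\partial_t^2+\Delta_\theta-\dd^2)z_i=g_i-f_i(\omega)
\]
are $O(e^{-t}W)$. Since $|W'|\le\dd W$, the quantity $e^{-t}W$ varies by a bounded factor on $[t-1,t+1]$. The interior gradient estimate on $[t-1,t+1]\times\Sp$ therefore gives $|\partial_tz_i|+|\nabla_\theta z_i|=O(e^{-t}W)$.

Substitute $\omega_i=w_i+z_i$ on the left of \eqref{P0}. The terms linear in $z_i$ vanish because $\langle z_i\rangle=\langle\partial_tz_i\rangle=0$. The quadratic terms are $O(e^{-2t}W^2)$. As $F(\omega)=(1+O(e^{-t}))F(w)$, this proves the first equality. The second follows because $W\ge me^{-\dd t}$ implies $e^{-2t}\le CW^{2/\dd}=CW^{2p-2}$.
\end{proof}

\begin{lemma}\label{sign}
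If $\liminf_{t\to\infty}W=0$, then $E=0$. If $\liminf_{t\to\infty}W>0$, then $E>0$.
\end{lemma}

\begin{proof}
By \eqref{P1} and $|w_i'|\le\dd w_i$ we have $|E|\le CW^2$, which proves the first statement.

Suppose $\liminf W>0$. Let $\mathcal K$ be the set of all $C^1_{\rm loc}(\R)$ limits of $w(t_k+\cdot)$ with $t_k\to\infty$. Since $w,w',w''$ are bounded, $\mathcal K$ is nonempty, compact and invariant under translations. Every $\psi\in\mathcal K$ satisfies
\[
\psi_i''=\dd^2\psi_i-f_i(\psi),\qquad|\psi_i'|\le\dd\psi_i,\qquad\psi_1+\psi_2>0 .
\]
In particular, each $\psi_i$ is either positive or identically zero. Following \cite{ChenLin}, put
\[
h_i=\dd^2\psi_i^2-(\psi_i')^2-\frac{\mu_i}p\psi_i^{2p}.
\]
The equation and the limit of \eqref{P1} give
\begin{equation}\label{h}
h_i'=2\beta\psi_i^{p-1}\psi_j^p\,\psi_i',\qquad E=h_1+h_2-\frac{2\beta}p(\psi_1\psi_2)^p .
\end{equation}
Moreover, $\psi_i''\ge0$ implies $\dd^2\psi_i^2\ge\mu_i\psi_i^{2p}+\beta(\psi_1\psi_2)^p$. Since $p>1$, it follows that
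\begin{equation}\label{min}
h_i>\beta(\psi_1\psi_2)^p\qquad\text{wherever }\psi_i>0,\ \psi_i'=0,\ \psi_i''\ge0 .
\end{equation}

\noindent\textbf{Case 1.} Some $\psi\in\mathcal K$ has $\psi_j\equiv0$. Among all such $\psi$, choose one that minimizes $\psi_i(0)$. By translation invariance, $\psi_i$ has a positive minimum at $0$. Then \eqref{h} and \eqref{min} give $E=h_i(0)>0$.

\smallskip
\noindent\textbf{Case 2.} Every $\psi\in\mathcal K$ has two positive components. Choose the pair $(\psi,i)\in\mathcal K\times\{1,2\}$ that minimizes $h_i(0)$. By translation invariance, $h_i$ has a minimum at $0$. So the first identity in \eqref{h} gives $\psi_i'(0)=0$ and $\psi_i''(0)\ge0$. By minimality and \eqref{min}, $h_j\ge h_i>\beta(\psi_1\psi_2)^p$ at $0$. Hence $E>2\beta(1-\frac1p)(\psi_1\psi_2)^p(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Parts (1) and (2) are contained in Lemmas \ref{upper} and \ref{symm}. By Lemma \ref{sign}, $D(u,v)\le0$, with strict inequality exactly when $\liminf W>0$. By part (2), this condition is equivalent to $u+v\ge c|x|^{-\dd}$ near $0$.
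\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{sign}, $W\ge c$. So Lemma \ref{green} gives
\[
2\dd w_i\ge\dd w_i+w_i'\ge cw_i^{p-1}.
\]
If $N\ge5$, then $p<2$ and hence $w_i\ge c$. If $N=4$, then $p=2$ and $\dd=1$, so $(e^tw_i)'\ge\alpha e^tw_i$ for some $\alpha\in(0,1]$. Thus $\bar u_i(e^{-t})=e^tw_i\ge ce^{\alpha t}$. Lemma \ref{symm} turns these bounds into pointwise ones.

It remains to treat the last assertion of (2), for which we use the ratio of the components as in \cite{CYY}. Suppose that, say, $\liminf w_1=0$. Then $q=w_1/w_2$ has $\liminf q=0$. The Wronskian $J=w_2w_1'-w_1w_2'=w_1w_2(\ln q)'$ satisfies $|J|\le2w_1w_2$, so $\liminf|J|=0$. By \eqref{ode},
\[
J'=w_1w_2\big[(\beta-\mu_1)w_1^2-(\beta-\mu_2)w_2^2+O(e^{-2t})\big].
\]

Let $\beta>\max\{\mu_1,\mu_2\}$. Since $W\ge c$, there is $\eta>0$ such that $J'<0$ whenever $t$ is large and $q<\eta$. Choose a large time at which $q<\eta$ and $q'\le0$. From then on $J$ is negative and decreasing, and $q$ is decreasing. This contradicts $\liminf|J|=0$.

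Let $\beta=\mu_1=\mu_2$. Then $J'$ is integrable, so $J\to0$. Since $c\le W\le C$, the product $w_1w_2$ is comparable to $\min\{w_1,w_2\}$. Hence $(w_1w_2)(s)\le Ce^{s-t}(w_1w_2)(t)$ for $s\ge t$, and
\[
|J(t)|\le C\int_t^\infty e^{-2s}(w_1w_2)(s)\,ds\le Ce^{-2t}(w_1w_2)(t).
\]
So $(\ln q)'$ is integrable, contradicting $\liminf q=0$.
\end{proof}

\section{Removable singularity when $D(u,v)=0$}

In this section we assume $D(u,v)=0$. Both terms of the sum in \eqref{P1} are nonnegative by Lemma \ref{green}. Therefore
\begin{equation}\label{product}
(\dd w_i-w_i')(\dd w_i+w_i')\le CW^{2p},\qquad i=1,2.
\end{equation}

\begin{lemma}\label{novalley}
There are $\eta>0$ and $T$ such that $W'(t)\ne0$ whenever $t\ge T$ and $W(t)\le\eta$.
\end{lemma}

\begin{proof}
Otherwise there are $t_k\to\infty$ with $W'(t_k)=0$ and $\eta_k:=W(t_k)\to0$. Let $Z_k(s)=W(t_k+s)/\eta_k$ for $s\ge0$. Then $0<Z_k\le e^{\dd s}$, and by \eqref{ode},
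\[
Z_k''-\dd^2Z_k=O\big(\eta_k^{2p-2}Z_k^{2p-1}\big),\qquad Z_k(0)=1,\quad Z_k'(0)=0 .
\]
Hence $Z_k(s)\to\cosh\dd s$ for every $s\ge0$.

At $t_k$, the two numbers $\dd w_i-w_i'$ add up to $\dd\eta_k$. So for some $i=i(k)$,
\[
2\dd w_i(t_k)\ge\dd w_i(t_k)-w_i'(t_k)\ge\frac{\dd\eta_k}2 .
\]
For this $i$, \eqref{product} gives $(\dd w_i+w_i')(t_k)\le C\eta_k^{2p-1}$. On the other hand, \eqref{key} gives
\[
(\dd w_i+w_i')(t_k)\ge c\,\eta_k^{2p-1}\int_0^\infty\big(e^{-\dd s}Z_k(s)\big)^p\,ds .
\]
These integrals are therefore bounded. By Fatou's lemma, $\int_0^\infty(e^{-\dd s}\cosh\dd s)^p\,ds<\infty$. This is impossible, since the integrand is at least $2^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
If the singularity is removable, letting $r\to0$ in \eqref{D} gives $D(u,v)=0$.

Conversely, let $D(u,v)=0$. By Lemma \ref{sign}, $\liminf W=0$. So there is $t_1\ge T$ with $W(t_1)<\eta$ and $W'(t_1)\le0$. By Lemma \ref{novalley}, $W'(t_1)<0$, and $W'$ cannot have a first zero after $t_1$. Thus $W$ decreases to $0$ on $[t_1,\infty)$. The upper bound in \eqref{key} now gives
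\[
\big(\ln(e^{\dd t}W)\big)'=\frac{\dd W+W'}W\le CW^{2p-2}.
\]
The right side is eventually less than $\dd/2$, so $W\le Ce^{-\dd t/2}$. The right side is then integrable, so $e^{\dd t}W=(\bar u+\bar v)(e^{-t})$ is bounded. By Lemma \ref{symm}, $u$ and $v$ are bounded near $0$.

Finally, near $0$, $u_i$ minus the Newtonian potential of the bounded function $f_i(u_1,u_2)$ is bounded and harmonic away from $0$. It therefore extends harmonically across $0$, and $u_i\in C^1(B_2)$. By \eqref{m}, $f_i(u_1,u_2)$ is also $C^1$. Schauder theory then gives $u,v\in C^2(B_2)$.
\end{proof}

\end{document}
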